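\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\renewcommand{\O}{\Omega}
\newcommand{\K}{\mathbb{K}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remk}{Remark}

\begin{document}

\title[Saxl graphs and nilpotent stabilisers]{On the Saxl graphs of primitive groups with nilpotent stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Saxl graph of a finite permutation group with base size two records which pairs of points are bases. Burness and Giudici conjectured that any two vertices have a common neighbour when the group is primitive, and Burness and Huang proposed a stronger property involving all the regular suborbits. Rizzoli and Thomas have recently disproved both statements, with examples whose point stabilisers are $\{2,3\}$-groups. We show that two primes are necessary: if the stabilisers have prime power order, then the regular orbits of any two of them can be matched so that corresponding orbits meet. We go on to prove the common neighbour conjecture, at every base size, for all primitive groups with nilpotent stabilisers. Our method uses the modular permutation module in place of probabilistic estimates. It also shows that if a finite group has a $p$-block of defect zero, then for any two Sylow $p$-subgroups there is a third that meets both trivially.
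\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G \leqs {\rm Sym}(\O)$ be a finite transitive permutation group. A \emph{base} for $G$ is a set of points that is fixed pointwise only by the identity, and the least size of a base is denoted by $b(G)$. Saxl's programme to describe the primitive groups with $b(G)=2$ led Burness and Giudici \cite{BG} to define the \emph{Saxl graph} $\Sigma(G)$ of such a group, whose vertex set is $\O$ and whose edges are the bases of size two. The neighbourhood of $\a$ is the union $\Sigma(\a)$ of the regular orbits of $G_\a$, and we write $r(G)$ for the number of these orbits. Following Freedman, Huang, Lee and Rekv\'enyi \cite{FHLR}, we define $\Sigma(G)$ whenever $b(G) \geqs 2$ by joining two points if they lie in a common base of size $b(G)$.

Most work on these graphs has been driven by the \emph{common neighbour conjecture}. This is \cite[Conjecture 4.5]{BG} for $b(G)=2$ and \cite[Conjecture 1.2]{FHLR} in general, and it predicts that every non-regular primitive group has the following property:
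\begin{equation}\label{e:star}
\mbox{\emph{Any two vertices of $\Sigma(G)$ have a common neighbour.}} \tag{$\star$}
\end{equation}
In their study of product type groups, Burness and Huang \cite{BH} showed that the base-two conjecture is equivalent to the assertion that every base-two primitive group satisfies
\begin{equation}\label{e:stars}
\mbox{\emph{Each regular $G_\b$-orbit meets $\Sigma(\a)$, for all $\a,\b \in \O$.}} \tag{$\star\star$}
\end{equation}
They verified \eqref{e:stars} in degree at most $4095$ and for the action of ${\rm L}_2(q)$ on pairs of projective points. Property \eqref{e:star} is known for several families, including the almost simple groups with soluble stabilisers \cite{BH_Saxl,FHLR} and the affine groups with almost quasisimple stabilisers of sporadic type \cite{LP,RT}.

However, the conjecture is false. Rizzoli and Thomas \cite{RT} have constructed base-two counterexamples of affine, product and twisted wreath type, as well as counterexamples of every larger base size. In their base-two families of affine and product type, the point stabilisers are soluble $\{2,3\}$-groups. So it is natural to ask which conditions on the stabiliser make the conjecture true for primitive groups of every type. Our first main result shows that nilpotence is such a condition.

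\begin{theorem}\label{t:nilp}
Let $G$ be a finite non-regular primitive permutation group with nilpotent point stabilisers. Then $G$ satisfies \eqref{e:star}.
\end{theorem}

The essential case is the one in which the stabilisers are $p$-groups. Here we obtain a conclusion that is stronger than \eqref{e:stars}.

\begin{theorem}\label{t:match}
Let $G \leqs {\rm Sym}(\O)$ be a finite base-two primitive group whose point stabilisers have prime power order, and let $\a,\b \in \O$. Then the regular orbits $\Lambda_1, \ldots, \Lambda_r$ of $G_\a$ and the regular orbits $\Lambda'_1, \ldots, \Lambda'_r$ of $G_\b$ can be numbered so that
\[
\Lambda_i \cap \Lambda_i' \ne \emptyset \quad \mbox{for all $i$.}
\]
In particular, $G$ satisfies \eqref{e:stars}.
\end{theorem}

\begin{remk}
The groups in these theorems are of affine, almost simple or product type, and the almost simple case of Theorem \ref{t:nilp} is contained in \cite{BH_Saxl,FHLR}. In the other two types we allow arbitrary primitive subgroups of wreath products. By \cite[Sections 3 and 4]{RT}, in both of these types Theorem \ref{t:nilp} fails for soluble stabilisers, and Theorem \ref{t:match} fails for stabilisers whose order has two prime divisors.
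\end{remk}

\begin{remk}
The standard way to establish \eqref{e:star} is to show that more than half of all pairs are bases, but this approach is not available here. For example, let $H_1 = C_3 < {\rm GL}_1(7)$ and $H_{e+1} = H_e \wr C_3$. Each $H_e$ is irreducible with exactly two regular orbits (see \cite[Corollary 4.7]{BH}), so the proportion of vectors in regular orbits tends to zero exponentially with the dimension.
\end{remk}

In the affine case, irreducibility is not needed and we have the following general theorem on coprime actions.

\begin{theorem}\label{t:lin}
Let $H$ be a $p$-group of automorphisms of a finite abelian group $V$ of order prime to $p$, and let $R$ be the set of elements of $V$ with trivial stabiliser in $H$. Then
\[
V = R + v^H \quad \mbox{for every $v \in R$.}
\]
In particular, if $H$ has a regular orbit on $V$, then it has at least $|V|/|H|^2$ of them.
\end{theorem}

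This has a consequence for all base-two affine groups, including the counterexamples in \cite{RT}: no single Sylow subgroup of order prime to the degree can obstruct \eqref{e:stars}.

\begin{corol}\label{c:local}
Let $G \leqs {\rm Sym}(\O)$ be a base-two primitive affine group, let $\a,\b \in \O$ and let $S$ be a Sylow $p$-subgroup of $G_\b$, where $p$ does not divide $|\O|$. Then every regular $G_\a$-orbit contains a point with trivial stabiliser in $S$.
\end{corol}

Our method also applies to the action of an arbitrary finite group on the cosets of a Sylow subgroup. Recall that $G$ has a \emph{$p$-block of defect zero} if it has an irreducible complex character whose degree is divisible by $|G|_p$. By a theorem of Green \cite{Green}, two Sylow $p$-subgroups of such a group intersect trivially. This fact was used by Mazurov and Zenkov \cite{MZ} in their work on Sylow intersections in simple groups. We show that the same hypothesis yields common neighbours.

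\begin{theorem}\label{t:sylow}
Let $G$ be a finite group with a $p$-block of defect zero and let $A$ and $B$ be $p$-subgroups of $G$. Then $G$ has a Sylow $p$-subgroup $P$ such that $A \cap P = B \cap P = 1$.
\end{theorem}

A non-abelian finite simple group has a $p$-block of defect zero if $p \geqs 5$, or if it is of Lie type (see \cite[Corollary 2]{GO}). This gives the following corollary.

\begin{corol}\label{c:simple}
Let $T$ be a non-abelian finite simple group and let $p$ be a prime. Assume that $p \geqs 5$ or that $T$ is of Lie type. Then for any two Sylow $p$-subgroups of $T$, there is a Sylow $p$-subgroup that meets both of them trivially.
\end{corol}

In the defining characteristic this is the familiar fact that any two chambers of a thick spherical building have a common opposite (see \cite[Chapter 3]{Tits}). Corollary \ref{c:simple} extends it to every other prime.

The proofs rest on one observation about functions on $\O$ in characteristic $p$. If $G_\a$ is a $p$-group, then summing a function over $G_\a$ produces a function supported on $\Sigma(\a)$. This is closely related to the link between Sylow double cosets and blocks of defect zero in Robinson's work \cite{Rob}. The additional step taken here is to find $G$-modules of functions in which \emph{every} $G_\a$-invariant function is supported on $\Sigma(\a)$. No non-zero function in such a module can vanish on $\Sigma(\a)$, and we apply this to a function supported on $\Sigma(\b)$.

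Rizzoli and Thomas also ask whether the Saxl graph of a base-two primitive group always has diameter at most $3$ \cite[Question 1.4]{RT}. We do not answer this question, and we do not obtain an absolute bound for soluble stabilisers. The obstacle is described in Section \ref{ss:final}.

\subsection*{Notation} All groups are finite. Throughout, $p$ is a prime and $\K$ is an algebraically closed field of characteristic $p$. If $M$ is a module for a group $A$, then $C_M(A)$ is its fixed point space. We write ${\rm L}_2(q)$ for ${\rm PSL}_2(q)$.

\subsection*{Organisation} Section \ref{s:prel} collects the known results that we need. The method is developed in Section \ref{s:mod}, where we also prove Theorem \ref{t:sylow}. Section \ref{s:aff} deals with affine groups and contains the proofs of Theorem \ref{t:lin} and Corollary \ref{c:local}. The almost simple and product type groups are handled in Section \ref{s:prod}, which completes the proofs of Theorems \ref{t:nilp} and \ref{t:match}.

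\section{Preliminaries}\label{s:prel}

\subsection{Permutation modules}

Let $G$ act transitively on $\O$ and let $\K^\O$ be the module of functions $\O \to \K$, where $f^g(\g) = f(\g^{g^{-1}})$. For $\a \in \O$, set
\[
\Sigma_G(\a) = \{\g \in \O \,:\, G_\a \cap G_\g = 1\}.
\]
Let $I_G(\a)$ be the space of $G_\a$-invariant functions that vanish outside $\Sigma_G(\a)$. The characteristic functions of the regular $G_\a$-orbits form a basis of $I_G(\a)$, so it has dimension $r(G)$. We allow $G_\a = 1$, in which case $\Sigma_G(\a) = \O$ and $r(G) = |\O|$.

If $A$ is a $p$-group and $M$ is a non-zero $\K A$-module, then $C_M(A) \ne 0$ and ${\rm Hom}_A(M,\K) \ne 0$. If $M$ is projective, then it is free. In that case both spaces have dimension $\dim M/|A|$, and every fixed vector has the form $\sum_{a \in A} f^a$ with $f \in M$.

We will also use the standard fact that the irreducible characters of $G$ of $p$-defect zero reduce modulo $p$ to pairwise non-isomorphic simple projective $\K G$-modules.

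\begin{lem}\label{l:proj}
Suppose $G_\a$ is a $p$-group and let $M$ be a projective submodule of $\K^\O$. Then $C_M(G_\a) \subseteq I_G(\a)$.
\end{lem}

\begin{proof}
Since $M$ is free over $G_\a$, each element of $C_M(G_\a)$ has the form $\sum_{h \in G_\a} f^h$. Its value at $\g$ is
\[
|G_\a \cap G_\g| \sum_{\delta \in \g^{G_\a}} f(\delta),
\]
which is zero unless $G_\a \cap G_\g = 1$.
\end{proof}

\subsection{Regular orbits}

Part (i) of the next result is \cite[Corollary 1]{Gluck}. Part (ii) is due to Passman \cite{Pass}, and it is a special case of the main theorem of \cite{Dolfi}.

\begin{thm}\label{t:known}
\mbox{ }
\begin{itemize}
\item[{\rm (i)}] If $P$ is a permutation group of odd order, then some subset of its domain has trivial setwise stabiliser.
\item[{\rm (ii)}] If a $p$-group acts faithfully on a finite vector space $V$ of characteristic different from $p$, then it has a regular orbit on $V \oplus V$.
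\end{itemize}
\end{thm}

\begin{lem}\label{l:three}
If $P \leqs S_k$ is a $2$-group, then there is a colouring of $\{1,\ldots,k\}$ with at most three colours that is preserved by no non-identity element of $P$.
\end{lem}

\begin{proof}
We may assume that $P$ is a Sylow $2$-subgroup of $S_k$, which is a direct product of iterated wreath products of $C_2$. If $X$ has three regular orbits on $3$-colourings, then $X \wr C_2$ has $\binom{3}{2} = 3$. The result follows by induction.
\end{proof}

\subsection{Nilpotent maximal subgroups}

Let $G$ be an insoluble group with trivial Fitting subgroup and a nilpotent maximal subgroup $H$. By Rose \cite{Rose}, $H$ is a Sylow $2$-subgroup of $G$. By Baumann \cite{Bau}, the socle of $G$ is a direct power of a simple group $T$ with dihedral Sylow $2$-subgroups. Then the Gorenstein--Walter theorem \cite{GW} implies that $T = A_7$ or $T = {\rm L}_2(q)$ with $q \geqs 5$ odd. We need these results in the following form.

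\begin{prop}\label{p:structure}
Let $G \leqs {\rm Sym}(\O)$ be a non-affine primitive group with nilpotent point stabiliser $H$ and socle $N$. Then the following hold:
\begin{itemize}
\item[{\rm (i)}] $H$ is a $2$-group and $N = T^k$ for some $k \geqs 1$, where $T = {\rm L}_2(q)$ and $q - \e \geqs 8$ is a power of $2$ for some $\e = \pm 1$. In particular, $q$ is a prime or $q=9$.
\item[{\rm (ii)}] We may identify $\O$ with $\Gamma^k$, where $\Gamma$ is the set of involutions in $T$, so that $G \leqs {\rm Aut}(T) \wr P$ in its product action for some $2$-group $P \leqs S_k$.
\end{itemize}
\end{prop}

\begin{proof}
The results above apply to $G$, so $H \cap N = J^k$ with $J$ a Sylow $2$-subgroup of $T$. As $H$ is maximal and core-free, it is the normaliser in $G$ of each non-trivial characteristic subgroup of $J^k$.

Taking this subgroup to be $J^k$, we see that $N_T(J) = J$. By Burnside's transfer theorem, $J$ is non-abelian, so $|J| \geqs 8$ and $Z(J) = \la z \ra$ has order $2$. Taking the subgroup to be $Z(J)^k$, we get $C_T(z) = J$. This excludes $A_7$. In ${\rm L}_2(q)$, the centraliser of an involution is dihedral of order $q-\e$, where $q \equiv \e \pmod 4$, so (i) follows.

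The map $J \mapsto z$ identifies the Sylow $2$-subgroups of $T$ with $\Gamma$. Since $H = N_G(J^k)$, we may identify $\O$ with the set of Sylow $2$-subgroups of $N$, and hence with $\Gamma^k$. Finally, $G = NH$ induces a $2$-group on the simple factors of $N$.
\end{proof}

\section{Stabilisers of prime power order}\label{s:mod}

In this section, $G$ acts transitively on $\O$ and the point stabilisers are $p$-groups. We fix a point $\a \in \O$.

\subsection{Restriction to regular suborbits}

The following lemma is the source of all our common neighbours.

\begin{lem}\label{l:key}
Let $M$ be a submodule of $\K^\O$ with $C_M(G_\a) \subseteq I_G(\a)$. Let $\Delta$ be a $G_\a$-invariant subset of $\O$ and assume that no non-zero function in $C_M(G_\a)$ vanishes on $\Delta$. Then for every $\b \in \O$, the set $\Delta$ meets at least $\dim C_M(G_\a)$ regular $G_\b$-orbits.
\end{lem}

\begin{proof}
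The functions in $M$ that vanish on $\Delta$ form a $G_\a$-submodule. By hypothesis it has no non-zero fixed vector, so it is zero because $G_\a$ is a $p$-group. Therefore, restriction to $\Delta$ is injective on the whole of $M$.

Write $\b = \a^g$. Then $C_M(G_\b) = C_M(G_\a)^g$ is a subspace of $I_G(\b)$, and restriction to $\Delta$ is injective on it. The restrictions to $\Delta$ of the functions in $I_G(\b)$ form a space whose dimension is the number of regular $G_\b$-orbits meeting $\Delta$. The result follows.
\end{proof}

\subsection{Blocks of defect zero}

We can now prove a quantitative version of Theorem \ref{t:sylow}.

\begin{thm}\label{t:defect}
Suppose $G_\a$ is a Sylow $p$-subgroup of $G$. Then for every $\b \in \O$, the number of regular $G_\b$-orbits that meet $\Sigma_G(\a)$ is at least
\[
\sum_{\chi} \left(\frac{\chi(1)}{|G_\a|}\right)^2,
\]
where $\chi$ runs over the irreducible characters of $G$ of $p$-defect zero.
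\end{thm}

\begin{proof}
Let $D_\chi$ be the simple projective module corresponding to $\chi$ and set $m_\chi = \chi(1)/|G_\a|$. By Frobenius reciprocity,
\[
\dim {\rm Hom}_G(D_\chi,\K^\O) = \dim {\rm Hom}_{G_\a}(D_\chi,\K) = m_\chi.
\]
So $\K^\O$ has a submodule $M$ that is a direct sum of $m_\chi$ copies of each $D_\chi$. This module is projective and $\dim C_M(G_\a) = \sum_\chi m_\chi^2$. By Lemma \ref{l:proj} we have $C_M(G_\a) \subseteq I_G(\a)$, so Lemma \ref{l:key} applies with $\Delta = \Sigma_G(\a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sylow}]
Let $\O$ be the set of cosets of a Sylow $p$-subgroup and choose $\a,\b \in \O$ with $A \leqs G_\a$ and $B \leqs G_\b$. By Theorem \ref{t:defect}, there exists $\g \in \Sigma_G(\a) \cap \Sigma_G(\b)$, and we take $P = G_\g$.
\end{proof}

\subsection{Split actions}

To prove Theorem \ref{t:match} we need one module for each regular suborbit, and projective modules will not always suffice.

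\begin{defn}\label{d:split}
The action of $G$ on $\O$ is \emph{$p$-split} if $\K^\O$ has $r = r(G)$ pairwise non-isomorphic simple submodules $M_1, \ldots, M_r$ such that $C_{M_j}(G_\a) \subseteq I_G(\a)$ for all $j$.
\end{defn}

By transitivity, this does not depend on the choice of $\a$.

\begin{lem}\label{l:basis}
Suppose the action is $p$-split, with modules $M_1, \ldots, M_r$. Then each $C_{M_j}(G_\a) = \la f_j \ra$ is $1$-dimensional and $f_1, \ldots, f_r$ is a basis of $I_G(\a)$. Moreover, every simple submodule $M$ of $\K^\O$ with $C_M(G_\a) \subseteq I_G(\a)$ is one of the $M_j$.
\end{lem}

\begin{proof}
The sum of the $M_j$ is direct, each $C_{M_j}(G_\a)$ is non-zero and $\dim I_G(\a) = r$. This gives the first assertion. A simple module $M$ as in the statement meets $I_G(\a)$ non-trivially, so it is contained in $M_1 \oplus \cdots \oplus M_r$. The summands are pairwise non-isomorphic, so $M$ is one of them.
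\end{proof}

\begin{prop}\label{p:match}
Suppose the action is $p$-split and let $\b \in \O$. Then the regular orbits $\Lambda_1, \ldots, \Lambda_r$ of $G_\a$ and $\Lambda_1', \ldots, \Lambda_r'$ of $G_\b$ can be numbered so that $\Lambda_i \cap \Lambda'_i \ne \emptyset$ for all $i$.
\end{prop}

\begin{proof}
By Hall's marriage theorem, it suffices to show that $\Delta = \bigcup_{i \in X}\Lambda_i$ meets at least $|X|$ regular $G_\b$-orbits for each $X \subseteq \{1, \ldots, r\}$.

Let $f_j(\Lambda_i)$ be the value of $f_j$ on $\Lambda_i$. By Lemma \ref{l:basis}, the $r \times r$ matrix $(f_j(\Lambda_i))$ is invertible. So there is a set $Y$ with $|Y| = |X|$ such that the submatrix indexed by $i \in X$ and $j \in Y$ is invertible. Set $M = \bigoplus_{j \in Y} M_j$. Then $C_M(G_\a)$ has basis $\{f_j : j \in Y\}$, and none of its non-zero elements vanishes on $\Delta$. Now apply Lemma \ref{l:key}.
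\end{proof}

The next result allows us to check Definition \ref{d:split} on the socle. It makes no assumption on how $G$ is embedded in a wreath product, so it replaces the analysis of distinguishing partitions and base groups that is carried out in \cite[Section 6]{BH}.

\begin{prop}\label{p:lift}
Let $N$ be a transitive normal subgroup of $G$. If the action of $N$ on $\O$ is $p$-split, then so is the action of $G$.
\end{prop}

\begin{proof}
Set $H = G_\a$, $Q = H/N_\a$ and $I = I_N(\a)$, and note that $G = NH$. The $p$-group $Q$ acts on $I$. We compute the image of the operator $\nu = \sum_{x \in Q} x$ on $I$ in two ways.

First we use the basis of characteristic functions of regular $N_\a$-orbits. Let $\Lambda$ be such an orbit and let $\g \in \Lambda$. The stabiliser of $\Lambda$ in $Q$ is $N_\a H_\g/N_\a \cong H_\g$. So $\nu$ sends the characteristic function of $\Lambda$ to $|H_\g|$ times the characteristic function of $\g^H$, and this is non-zero if and only if $\g^H$ is a regular $H$-orbit. Every regular $H$-orbit arises in this way, so the image of $\nu$ is $I_G(\a)$.

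Now let $M_1, \ldots, M_s$ be the $N$-modules given by Definition \ref{d:split}, with fixed vectors $f_1, \ldots, f_s$. The group $H$ normalises $N$ and $N_\a$, and it preserves $I$. By the last assertion of Lemma \ref{l:basis}, it permutes the $M_j$, and so $Q$ permutes the lines $\la f_j \ra$. The stabiliser in $Q$ of $\la f_j \ra$ fixes $f_j$, since $\K^\times$ has no non-trivial $p$-subgroups. It follows that $\nu$ annihilates $f_j$ unless $\la f_j \ra$ lies in a regular $Q$-orbit.

Let $\Theta_1, \ldots, \Theta_t$ be the regular orbits of $Q$ on $\{1, \ldots, s\}$. For each $a$, let $F_a$ be the image under $\nu$ of some $f_j$ with $j \in \Theta_a$. Then $F_1, \ldots, F_t$ is a basis for the image of $\nu$. By comparing the two descriptions, we see that $t = r(G)$ and $F_a \in I_G(\a)$ for all $a$.

Finally, set $U_a = \bigoplus_{j \in \Theta_a} M_j$. This is a $G$-submodule. It is simple because its summands are pairwise non-isomorphic simple $N$-modules that are permuted transitively by $G$. The $U_a$ are pairwise non-isomorphic, even as $N$-modules. The space $C_{U_a}(N_\a)$ has basis $\{f_j : j \in \Theta_a\}$ and it affords the regular representation of $Q$. Therefore $C_{U_a}(H) = \la F_a \ra \subseteq I_G(\a)$, as required.
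\end{proof}

\begin{lem}\label{l:ex}
\mbox{ }
\begin{itemize}
\item[{\rm (i)}] The regular action of an abelian group of order prime to $p$ is $p$-split.
\item[{\rm (ii)}] If the action of $T$ on $\Gamma$ is $p$-split, then so is the action of $T^k$ on $\Gamma^k$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), every function lies in $I_G(\a)$, and $\K^\O$ is the direct sum of $|\O|$ distinct $1$-dimensional modules. In (ii), the regular suborbits of $T^k$ are the products of regular suborbits of $T$, so $r(T^k) = r(T)^k$. The modules $M_{j_1} \otimes \cdots \otimes M_{j_k}$ are simple and pairwise non-isomorphic, and their fixed spaces are spanned by the functions $f_{j_1} \otimes \cdots \otimes f_{j_k}$. Each of these functions is supported on a union of regular suborbits.
\end{proof}

\section{Affine groups}\label{s:aff}

Let $G = V{:}H$ act on the abelian group $V$ in the usual way, so $H = G_0$. We say that an element of $V^m$ is \emph{regular} if its stabiliser in $H$ is trivial. Thus $\{u,v_1,\ldots,v_m\}$ is a base for $G$ if and only if $(v_1-u, \ldots, v_m-u)$ is regular. Note that the negative of a regular element is regular.

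\subsection{Stabilisers of prime power order}

\begin{prop}\label{p:affine}
If $H$ is a $p$-group and $|V|$ is prime to $p$, then the action of $G = V{:}H$ on $V$ is $p$-split.
\end{prop}

\begin{proof}
Combine Lemma \ref{l:ex}(i) and Proposition \ref{p:lift}, taking $N=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lin}]
Let $t \in V$ and $v \in R$. By Propositions \ref{p:affine} and \ref{p:match}, the regular $G_0$-orbit $v^H$ meets $\Sigma_G(t) = t+R$. Since $R = -R$, we have $t \in R + v^H$. Hence $V = R+v^H$ and $|R| \geqs |V|/|H|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:local}]
We may assume that $\O = V$ and $\b = 0$, so $S \leqs H$. A regular $G_\a$-orbit has the form $\a + v^H$ with $v$ regular. Apply Theorem \ref{t:lin} to $S$ and $-v$. It gives $\a = u - v^s$ for some $s \in S$ and some $u \in V$ with trivial stabiliser in $S$. Then $u = \a + v^s$ lies in the given orbit.
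\end{proof}

\begin{rem}
Theorem \ref{t:lin} also gives information on distinguishing partitions. Let $P \leqs S_k$ be a $p$-group. If $p$ is odd, then by taking $V = \mathbb{F}_2^k$ and using Theorem \ref{t:known}(i), we see that every subset of $\{1,\ldots,k\}$ is the symmetric difference of two subsets with trivial stabiliser in $P$. More generally, suppose $L \wr P$ is a base-two group in its product action and $r = r(L)$ is prime to $p$. By \cite[Theorem 4]{BH}, $r(L \wr P)$ is the number of regular orbits of $P$ on $(\mathbb{Z}/r\mathbb{Z})^k$, so $r(L \wr P) \geqs r^k/|P|^2$.
\end{rem}

\subsection{Nilpotent stabilisers}

If two Sylow subgroups of an irreducible nilpotent group are non-abelian, then the module is a tensor product and there is room for a direct construction. The remaining groups are covered by Theorem \ref{t:lin}.

\begin{prop}\label{p:nilp}
Let $V$ be a vector space over a finite field $F$ and let $H \leqs {\rm GL}(V)$ be non-trivial, nilpotent and absolutely irreducible. Let $m$ be minimal such that $V^m$ has a regular element. Then $m \leqs 2$ and every element of $V^m$ is the sum of two regular elements.
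\end{prop}

\begin{proof}
By irreducibility, $|H|$ is prime to $|F|$. An element of $V^m$ is regular for $H$ if and only if it is regular for every Sylow subgroup. The abelian Sylow subgroups are central, so they consist of scalars. We use induction on the number $n$ of non-abelian Sylow subgroups.

If $n = 0$, then $|V| \geqs 3$ and every non-zero vector is regular, so the result is clear. Suppose $n=1$ and let $S$ be the non-abelian Sylow subgroup. An element that is regular for $S$ is non-zero, so it is regular for $H$. Now $m \leqs 2$ by Theorem \ref{t:known}(ii), and we apply Theorem \ref{t:lin} to the action of $S$ on $V^m$.

For the remainder, assume $n \geqs 2$. We will show that every $t \in V$ is the sum of two regular vectors.

\vspace{2mm}

\noindent \emph{Step 1. Coordinates.}

\vspace{2mm}

Write $H = A \times S$, where $S$ is a non-abelian Sylow subgroup of odd order. Then $V = U \otimes_F W$, where $U$ and $W$ are faithful absolutely irreducible modules for $A$ and $S$ respectively. Since $A$ is non-abelian, $\dim U \geqs 2$. In addition, $Z(H) \leqs F^\times$ has order divisible by two primes, so $|F| \geqs 7$.

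Choose a system of imprimitivity for $S$ on $W$ with summands of least dimension, allowing the system $\{W\}$. The group induced on a summand by its stabiliser is primitive and absolutely irreducible. Its abelian normal subgroups are therefore cyclic. As it has odd prime power order, it is cyclic by \cite[Theorem 5.4.10]{Gor}, so the summands are $1$-dimensional.

We may thus identify $V$ with $U^d$, where $d = \dim W \geqs 2$. Here $A$ acts coordinatewise, while each element of $S$ permutes the coordinates and multiplies them by scalars. Let $P \leqs S_d$ be the permutation group induced by $S$. By Theorem \ref{t:known}(i), some $\Delta \subseteq \{1,\ldots,d\}$ has trivial setwise stabiliser in $P$. Write $t = (t_1,\ldots,t_d)$.

\vspace{2mm}

\noindent \emph{Step 2. The first two coordinates.}

\vspace{2mm}

We claim that there are non-zero vectors $x_1,x_2,y_1,y_2 \in U$ such that $x_i+y_i = t_i$, and such that $(x_1,x_2)$ and $(y_1,y_2)$ are regular for $A$. To see this, apply the inductive hypothesis to $A$. If $U$ has a regular vector, write $t_1$ as a sum of two regular vectors and $t_2$ as a sum of any two non-zero vectors. Otherwise, write $(t_1,t_2)$ as a sum of two regular pairs. In this case, no regular pair has a zero entry.

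\vspace{2mm}

\noindent \emph{Step 3. The remaining coordinates.}

\vspace{2mm}

Fix a surjective linear map $\pi: U \to F^2$. Since $F^2$ has at least eight $1$-spaces, we can choose four of them, $\ell_1,\ldots,\ell_4$, that contain none of the non-zero vectors among $\pi(x_1),\pi(x_2),\pi(y_1),\pi(y_2)$. Set
\[
E_0 = (\ell_1 \cup \ell_2) \setminus \{0\}, \quad E_1 = (\ell_3 \cup \ell_4) \setminus \{0\}.
\]
A vector outside $\ell_1 \cup \ell_2$ has non-zero components in both of these spaces, and a vector in $\ell_1$ or $\ell_2$ is the sum of two non-zero vectors in the same space. Hence $E_0+E_0 = F^2$, and similarly $E_1+E_1 = F^2$. So for each $i \geqs 3$ we can write $t_i = x_i+y_i$, where $\pi(x_i)$ and $\pi(y_i)$ lie in $E_1$ if $i \in \Delta$, and in $E_0$ otherwise.

Set $x = (x_1,\ldots,x_d)$ and $y = (y_1,\ldots,y_d)$, so $t = x+y$. By Step 2, $x$ is regular for $A$. Suppose $s \in S$ fixes $x$ and induces $\sigma \in P$. Then $x_{i^\sigma}$ is a non-zero multiple of $x_i$ for all $i$. So $\sigma$ preserves each of the sets $\{i : \pi(x_i) \in E_j\}$, and hence it preserves both $\Delta \setminus \{1,2\}$ and $\{1,2\}$. As $\sigma$ has odd order, it fixes $1$ and $2$. Therefore $\sigma$ preserves $\Delta$ and $\sigma = 1$. Every $x_i$ is non-zero, so $s=1$ and $x$ is regular for $H$. The same argument applies to $y$.
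\end{proof}

\begin{proof}[Proof of Theorems \ref{t:nilp} and \ref{t:match} for affine groups]
Let $G = V{:}H$ be primitive with $H \ne 1$. If $H$ is a $p$-group, then $|V|$ is prime to $p$ by irreducibility, so Theorem \ref{t:match} follows from Propositions \ref{p:affine} and \ref{p:match}.

Now let $H$ be nilpotent. It is absolutely irreducible over the field $F = {\rm End}_H(V)$, so Proposition \ref{p:nilp} applies, and $b(G) = m+1$. Given $t \in V$, write $(t,\ldots,t) \in V^m$ as $x+y$ with $x$ and $y$ regular. Then $\{0,x_1,\ldots,x_m\}$ and $\{t,x_1,\ldots,x_m\}$ are bases for $G$, and each has exactly $m+1$ points by the minimality of $m$. So $x_1$ is a common neighbour of $0$ and $t$, and \eqref{e:star} follows by transitivity.
\end{proof}

\section{Almost simple and product type groups}\label{s:prod}

In this section, $p=2$ and we adopt the notation of Proposition \ref{p:structure}. The group $T = {\rm L}_2(q)$ acts transitively on its set $\Gamma$ of involutions, and $|\Gamma| = q(q+\e)/2$. Fix $z \in \Gamma$. Its stabiliser $J = C_T(z)$ is a Sylow $2$-subgroup of $T$, which is dihedral of order $m = q-\e \geqs 8$.

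\subsection{The socle}

The values in the following lemma are known (see \cite[Remark 3.4 and Section 5.1]{BH}), but they can be obtained quickly.

\begin{lem}\label{l:count}
We have $r(T) = m/4+2$ if $\e=1$, and $r(T) = m/4-1$ if $\e=-1$.
\end{lem}

\begin{proof}
A point of $\Gamma$ lies outside $\Sigma_T(z)$ if and only if it commutes with an involution in $J$. This holds for the $m/2+1$ involutions in $J$.

Let $w$ be one of the $m/2$ non-central involutions in $J$. Then $C_T(w)$ contains $m/2+1$ involutions, exactly three of which lie in $J$. An involution outside $J$ does not commute with $z$. Nor does it commute with two distinct non-central involutions $w,w' \in J$, because $z \in \la ww' \ra$. Therefore
\[
|\Gamma \setminus \Sigma_T(z)| = \frac{m}{2}+1+\frac{m}{2}\left(\frac{m}{2}-2\right) = \frac{m^2}{4}-\frac{m}{2}+1.
\]
Since $|\Gamma| = (m+\e)(m+2\e)/2$ and $r(T) = |\Sigma_T(z)|/m$, the result follows.
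\end{proof}

\begin{prop}\label{p:psl}
The action of $T$ on $\Gamma$ is $2$-split.
\end{prop}

\begin{proof}
From the character table of ${\rm L}_2(q)$, the number of irreducible characters of degree $m$ is $m/4$ if $\e=1$, and $m/4-1$ if $\e=-1$. They have defect zero, so they yield pairwise non-isomorphic simple projective modules. Each of these embeds in $\K^\Gamma$ by Frobenius reciprocity, and Lemma \ref{l:proj} shows that its $J$-fixed vectors lie in $I_T(z)$. In view of Lemma \ref{l:count}, this completes the proof when $\e=-1$.

Now assume $\e=1$, in which case we need two more modules. Let $X$ be the projective line over $\mathbb{F}_q$. Each involution in $T$ fixes exactly two points of $X$, and the pointwise stabiliser of any two points is cyclic of even order. So we may identify $\Gamma$ with the set of $2$-subsets of $X$. Define a module homomorphism $\theta: \K^X \to \K^\Gamma$ by
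\[
(\theta f)(\{a,b\}) = f(a)+f(b).
\]
Its kernel is the space of constant functions.

Let $B$ be the space of functions on $X$ with sum zero, modulo the constants. By the $2$-modular decomposition matrix of $T$ (see \cite{Bur}), $B$ has two composition factors. They are non-isomorphic, they have dimension $m/2$ and they are interchanged by ${\rm PGL}_2(q)$. As ${\rm PGL}_2(q)$ acts on $B$ and preserves its socle, $B$ is the direct sum of these two modules. Thus $\theta(\K^X)$ contains two non-isomorphic simple submodules of dimension $m/2$.

It remains to show that every $J$-fixed function of the form $\theta f$ lies in $I_T(z)$. Let $w \in J$ be an involution. Then $f^w-f$ is constant, and it is zero because $w$ fixes a point of $X$. Since $J$ is generated by involutions, $f$ is $J$-invariant.

Suppose $\{a,b\}$ lies in a non-regular $J$-orbit, so it is stabilised by an involution $w \in J$. We claim that some element of $J$ interchanges $a$ and $b$. If $w$ does not, then $a$ and $b$ are its two fixed points. Choose an involution $w' \ne w$ in $J$ that commutes with $w$. It stabilises $\{a,b\}$, and it cannot fix both points because their pointwise stabiliser is cyclic. This proves the claim. Hence $f(a) = f(b)$ and $(\theta f)(\{a,b\}) = 0$.
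\end{proof}

\subsection{Proof of the main theorems}

Let $G$ be a non-affine primitive group with nilpotent stabilisers and socle $N = T^k$. One further lemma is needed for the groups with $b(G)>2$.

\begin{lem}\label{l:b3}
If $\a,\g \in \O$ and $N_\a \cap N_\g = 1$, then there exists $\delta \in \O$ such that $\{\a,\g,\delta\}$ is a base for $G$.
\end{lem}

\begin{proof}
Set $L = {\rm Aut}(T)$ and let $(a,c) \in \Gamma^2$ be a pair with $T_a \cap T_c = 1$. Then $Y = L_a \cap L_c$ embeds in ${\rm Out}(T)$. If $q$ is a prime, then $|{\rm Out}(T)| = 2$. If $q=9$, then $|{\rm Out}(T)|=4$ and $L$ does not split over $T$. So in both cases we have $|Y| \leqs 2$.

We claim that $Y$ has at least three regular orbits on $\Gamma$. If $1 \ne x \in T$ has a fixed point, then it is a $2$-element, so it fixes at most as many points as an involution, namely $m/2+1$. Hence every non-identity element of $T$ moves at least $m(m-4)/2 \geqs 16$ points. The claim is clear if $Y=1$. If $Y = \la y \ra \ne 1$, choose $g \in T$ with $[y,g] \ne 1$. This commutator lies in $T$ and it moves at most twice as many points as $y$. So $y$ moves at least $8$ points and the claim follows.

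Consequently, for each $L$-orbit of such pairs $(a,c)$ we can choose three regular $L$-orbits on $\Gamma^3$ that project onto it, and we label these $1,2,3$. Colour $\{1,\ldots,k\}$ as in Lemma \ref{l:three}, using the colours $1,2,3$. Write $\a = (\a_i)$ and $\g = (\g_i)$, and choose $\delta = (\delta_i)$ so that the label of the orbit of $(\a_i,\g_i,\delta_i)$ is the colour of $i$.

An element of $L \wr P$ fixing $\a$, $\g$ and $\delta$ preserves the colouring, so it lies in $L^k$. Each triple $(\a_i,\g_i,\delta_i)$ is a base for $L$, so this element is trivial.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:nilp} and \ref{t:match} for non-affine groups]
By Proposition \ref{p:psl} and Lemma \ref{l:ex}(ii), the action of $N$ on $\O$ is $2$-split. The point stabilisers of $G$ are $2$-groups, so the action of $G$ is $2$-split by Proposition \ref{p:lift}. If $b(G)=2$, then Proposition \ref{p:match} gives Theorem \ref{t:match}, and in particular \eqref{e:star} holds.

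Finally, suppose $b(G) \geqs 3$ and let $\a,\b \in \O$. By Lemma \ref{l:count}, we have $r(N) = r(T)^k \geqs 1$. So by applying Proposition \ref{p:match} to $N$, we obtain a point $\g$ with
\[
N_\a \cap N_\g = N_\b \cap N_\g = 1.
\]
Lemma \ref{l:b3} now shows that $b(G)=3$, and that each of $\{\a,\g\}$ and $\{\b,\g\}$ lies in a base of size $3$. Therefore, $\g$ is a common neighbour of $\a$ and $\b$.
\end{proof}

\subsection{Final remarks}\label{ss:final}

Our argument uses the fact that $G_\a$ is a $p$-group in two places. In Lemma \ref{l:proj} and Proposition \ref{p:lift}, it forces sums over the stabiliser to vanish on all non-regular orbits. In Lemma \ref{l:key}, it allows injectivity to be tested on fixed vectors. For a general stabiliser, Corollary \ref{c:local} gives a suitable point for each Sylow subgroup of order prime to the degree. However, different primes require different coefficient fields, and we have no way to make these points coincide. The examples in \cite{RT} show that a path of length two need not exist. It remains open whether paths of some bounded length always exist, even when the stabilisers are $\{2,3\}$-groups.

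\end{document}
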